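\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ent}{\mathcal{E}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\DD}{\mathsf{D}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title[Ergodicity of the Stochastic Nernst-Planck-Navier-Stokes System]{A Short Proof of the Ergodicity of the Stochastic Nernst-Planck-Navier-Stokes System}
\author{Claude}
\date{Autonomous unpublished manuscript}

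\begin{document}

\begin{abstract}
We give a short proof of the theorems of Abdo, Hu and Lin on the existence, regularity, uniqueness and exponential attraction of invariant measures for the two-dimensional stochastic Nernst-Planck-Navier-Stokes system. The system is posed on the torus, or on a bounded domain with constant electroneutral Dirichlet data. The sum of the ionic entropies, each divided by its diffusivity, decreases whatever the fluid velocity is. Hence the concentrations converge exponentially to constants along every path, and the invariant measures are exactly those of the Navier-Stokes equations. The proof needs none of the earlier restrictions on the valences, the diffusivities, or the size of the data.
\end{abstract}

\maketitle

\section{Introduction}

Ions dissolved in a liquid diffuse, drift in the electric field they generate, and are carried by the flow, on which they in turn exert a force. When the liquid is stirred at random, one asks whether this system has a statistical equilibrium, whether the equilibrium is unique, and how fast it is approached. Abdo, Hu and Lin \cite{AHL} answered these questions under several sets of hypotheses, each requiring its own moment estimates. We show that one deterministic estimate reduces all of these cases to the Navier-Stokes equations.

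\subsection{The Stochastic Nernst-Planck-Navier-Stokes System}

The unknowns are a velocity $u$ and nonnegative concentrations $c=(c_1,\dots,c_N)$ of species with diffusivities $D_i>0$ and valences $z_i\in\R$. They solve
\begin{subequations}\label{sys}
\begin{align}
&du+(u\cdot\na u-\Delta u+\na p)\,dt=(f-\rho\na\Phi)\,dt+g\,dW,\qquad \na\cdot u=0,\label{sys-u}\\
&\pa_tc_i+u\cdot\na c_i=D_i\na\cdot(\na c_i+z_ic_i\na\Phi),\qquad i=1,\dots,N,\label{sys-c}\\
&-\Delta\Phi=\rho=\sum_i z_ic_i,
\end{align}
\end{subequations}
where the forces $f$ and $g$ are divergence-free and independent of time. We fix positive constants $\gamma=(\gamma_1,\dots,\gamma_N)$ with
\begin{equation}\label{neutral}
\sum_i z_i\gamma_i=0,
\end{equation}
and treat together the two situations in which \cite{AHL} studies invariant measures.
\begin{itemize}
\item \emph{Dirichlet case.} $\OO\subset\R^2$ is a smooth bounded domain. On $\pa\OO$ we have $u=0$ and $c_i=\gamma_i$, and $\Phi$ equals a constant, which we may take to be $0$.
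\item \emph{Periodic case.} $\OO=\TT^2$, the velocity has mean zero, and $c_i$ has mean $\gamma_i$. Here \eqref{neutral} is forced by the Poisson equation. A species of mean zero vanishes identically and can be deleted.
\end{itemize}

\subsection{Literature}

Entropy methods for drift-diffusion systems go back at least to \cite{GG,BHN}. For the unforced system with a fluid, Constantin and Ignatova \cite{CI} proved global regularity and convergence to Boltzmann states in two dimensions. Exponential rates are obtained in \cite{AI24} on the torus and in \cite{A26} on bounded domains.

Besides \cite{AHL}, two works are especially close to ours. Abdo and Ignatova \cite{AI21} showed, for two species on the torus, that the concentrations become constant even though a deterministic body force keeps the fluid moving. Constantin, Ignatova and Lee \cite[Section 4]{CIL} weighted the $L^2$ balances of the species by $1/D_i$, and our identity \eqref{L2} is a variant of theirs. We apply the same weights to the entropies. The resulting identity is elementary, and we claim no priority for it in isolation. Our contribution is the reduction of the ergodic problem that it makes possible.

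The facts we need about the stochastic Navier-Stokes equations are classical; see \cite{EMS,BKL,KS}. We prove them here in order to cover both geometries and exactly the noise allowed in \cite{AHL}. The logarithmic moments in Section~\ref{sec:inv} are used as in \cite{CGV,AHL}. Proposition~\ref{NSmix} is a condensed form of the control argument of \cite{GMR,BKS}, combined with the proof of the weak Harris theorem of \cite{HMS}.

\subsection{Main Results}

Everything rests on the functional
\begin{equation}\label{entropy}
\Ent=\sum_i\frac1{D_i}\int_\OO\Big(c_i\log\frac{c_i}{\gamma_i}-c_i+\gamma_i\Big)\ge0 .
\end{equation}
Transport does not change $\Ent$, and the weights make the migration terms add up to $-\int\na\rho\cdot\na\Phi=-\int\rho^2$. For smooth positive solutions, therefore,
\[
\frac{d\Ent}{dt}+\sum_i\int_\OO\frac{|\na c_i|^2}{c_i}+\int_\OO\rho^2=0 .
\]
Thus $\int_0^\infty\|\rho\|_{L^2}^2\,dt\le\Ent(0)$ for every velocity field. In \cite{AHL} this integral is estimated jointly with the kinetic energy. That brings the noise into the balance and gives a bound growing linearly in time, which must then be overcome by smallness assumptions or by special choices of the valences.

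In all the results below, $N$, $D_i$, $z_i$ and $\gamma_i$ are arbitrary subject to \eqref{neutral}, and no force is assumed small.

\smallskip
\noindent{\bf Long-Time Dynamics of the Concentrations.} The system is globally well posed, and $c\to\gamma$ in $L^2$ exponentially fast, with a deterministic bound that does not involve the velocity (Theorem~\ref{thm:decay}).

\smallskip
\noindent{\bf Existence and Regularity of Invariant Measures.} The invariant measures are the products $\mu\otimes\delta_\gamma$, where $\mu$ is invariant for the Navier-Stokes equations. Ergodic ones exist. All of them are carried by $H^2$ in the Dirichlet case, and by $H^{m+1}$ in the periodic case, when the forces are regular enough (Theorem~\ref{thm:inv}). This contains the existence and regularity statements of \cite[Section 6, Theorems 7.1 and 8.1]{AHL}. There, the Dirichlet case requires equal diffusivities and conditions on the valences, and the general periodic case requires small means.

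\smallskip
\noindent{\bf Unique and Exponential Ergodicity.} If the noise acts on enough modes, the invariant measure is unique and attracts exponentially (Theorem~\ref{thm:mix}). This contains the uniqueness statements of \cite[Section 6, Theorems 7.1 and 8.1]{AHL}, which assume large diffusivities. It also contains the rate in \cite[Theorem 8.1]{AHL}, proved there for two periodic species with equal diffusivities and valences $\pm1$.

\smallskip
No result of \cite{AHL} is used. That paper also studies well-posedness and small-data decay when some species obey blocking boundary conditions. Those conditions do not occur in its ergodic theorems, and we do not consider them.

\subsection{Organization of the Paper}

Section~\ref{sec:pre} fixes notation and records two standard estimates for the velocity. Section~\ref{sec:decay} contains the key estimate, Proposition~\ref{ions}. Invariant measures are identified in Section~\ref{sec:inv}, and the rate of convergence is obtained in Section~\ref{sec:mix}.

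\section{Preliminaries}\label{sec:pre}

Constants $C$ may depend on the domain, the parameters and the forces. They never depend on time, on the initial data, or on the sample path.

\smallskip
\noindent{\bf Functional Settings.} We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2$. Let $H$ and $V$ be the usual $L^2$ and $H^1$ spaces of divergence-free fields \cite{CF}, mean-free in the periodic case. Let $\|\cdot\|_*$ be the norm on $V'$ dual to $\|\na\cdot\|$. We denote by $\mathcal P$ the Leray projection, by $A$ the Stokes operator, and set $B(u,v)=\mathcal P(u\cdot\na v)$. The eigenvalues of $A$ are $0<\lambda_1\le\lambda_2\le\cdots$, and $\Pi_n$ projects onto the first $n$ eigenfunctions.

For scalars, $L^2_*$ and $H^1_*$ mean $L^2$ and $H^1_0$ in the Dirichlet case, and the mean-free subspaces of $L^2$ and $H^1$ in the periodic case. Put $q_i=c_i-\gamma_i$. By \eqref{neutral}, $\rho=\sum_iz_iq_i$. We use the Poincar\'e inequality, the Ladyzhenskaya inequality $\|w\|_{L^4}^2\le C\|w\|\|\na w\|$ on $V$ and $H^1_*$, and the elliptic bounds
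\begin{equation}\label{elliptic}
\|\na\Phi\|_{L^4}\le C\|\rho\|,\qquad\|\na\Phi\|_{L^\infty}\le C\|\rho\|_{L^4}.
\end{equation}
The state space, with the $L^2$ distance, is
\[
\XX=\{\omega=(u,c):\ u\in H,\ q_i\in L^2_*,\ c_i\ge0\},\qquad\text{and we write }\ \|\omega\|^2=\|u\|^2+\|q\|^2 .
\]
Since $\log s\le s-1$, we have $\Ent(\omega)\le C\|q\|^2$. In the periodic case, Jensen's inequality for the probability density $c_i/(\gamma_i|\TT^2|)$ gives more:
\begin{equation}\label{jensen}
\Ent(\omega)\le\sum_i\frac{\gamma_i|\TT^2|}{D_i}\log\Big(1+\frac{\|q_i\|^2}{\gamma_i^2|\TT^2|}\Big).
\end{equation}

\smallskip
\noindent{\bf Stochastic Settings.} Throughout, $f\in H$ and $g\,dW=\sum_kg_k\,dW_k$, where the $W_k$ are independent Brownian motions, $g_k\in H$, and $\|g\|^2:=\sum_k\|g_k\|^2<\infty$. We regard $g$ as the operator $(a_k)\mapsto\sum_ka_kg_k$ from $\ell^2$ to $H$. As in \cite{AHL}, an invariant probability measure is called ergodic if it is an extreme point of the set of all such measures. We set
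\[
\lambda=\frac{\lambda_1}2,\qquad b=\|g\|^2+2\|f\|_*^2,\qquad\eta=\frac{\lambda_1}{1+4\|g\|^2}.
\]

\smallskip
\noindent{\bf Two Estimates for the Velocity.} Consider solutions, with paths in $C([0,\infty);H)\cap L^2_{loc}(V)$, of
\begin{equation}\label{NS}
du+(Au+B(u,u))\,dt=(f+F)\,dt+g\,dW,\qquad u(0)=x\in H,
\end{equation}
where $F$ is adapted with paths in $L^2_{loc}(V')$. Equation \eqref{sys-u} is the case $F=-\mathcal P(\rho\na\Phi)$, for which $\|F\|_*\le C\|q\|^2$ by \eqref{elliptic}.

Let $v$ solve \eqref{NS} with the same noise and with $\tilde F$ in place of $F$, and let $w=u-v$. Since $(B(u,u)-B(v,v),w)=(B(w,u),w)$, the Ladyzhenskaya inequality gives a constant $C_0=C_0(\OO)$ such that
\begin{equation}\label{diff}
\frac d{dt}\|w\|^2+\|\na w\|^2\le C_0\|\na u\|^2\|w\|^2+2\langle F-\tilde F,w\rangle .
\end{equation}

\begin{lem}\label{energy}
Let $u$ solve \eqref{NS}, fix $s\ge0$, and put $\chi(t)=\min\{1,e^{\lambda(t-s)}\}$. There is a continuous adapted process $\xi$ with $\xi_0=0$ such that $\Xi=\sup_t\xi_t$ satisfies $\PP(\Xi\ge R)\le e^{-\eta R}$ for all $R>0$, and
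\begin{equation}\label{en}
\|u(t)\|^2+\frac12\int_s^t\|\na u\|^2\le e^{-\lambda s}\|x\|^2+\int_0^t\chi\,(b+2\|F\|_*^2)+\xi_t,\qquad t\ge s.
\end{equation}
In particular $\E\,\Xi\le1/\eta$ and $\E e^{\eta\Xi/2}\le2$.
\end{lem}

\begin{proof}
By It\^o's formula, $d\|u\|^2+\|\na u\|^2dt\le(b+2\|F\|_*^2)\,dt+2(g,u)\,dW$. Multiply by $\chi$. We have $\chi'\|u\|^2\le\frac12\chi\|\na u\|^2$ before time $s$, and $\chi'=0$ afterwards. This gives \eqref{en} with
\[
\xi_t=M_t-\frac12\int_0^t\chi\|\na u\|^2,\qquad M_t=2\int_0^t\chi\,(g,u)\,dW.
\]
Since $\eta\langle M\rangle_t\le\int_0^t\chi\|\na u\|^2$, the process $e^{\eta\xi}$ is bounded by the supermartingale $e^{\eta M-\eta^2\langle M\rangle/2}$. The maximal inequality gives the tail bound.
\end{proof}

\section{Global Well-posedness and Asymptotic Behavior of the Concentrations}\label{sec:decay}

In this section we construct the solution and show that the ions relax at a deterministic rate.

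\begin{Thm}\label{thm:decay}
For every initial state $\omega\in\XX$, the system \eqref{sys} has a unique solution with continuous paths in $\XX$ such that $u\in L^2_{loc}(V)$ and $q_i\in L^2_{loc}(H^1_*)$. The solutions define a Feller Markov semigroup $P_t$ on $\XX$. Almost surely,
\begin{equation}\label{decay}
\|q(t)\|^2\le C\|q(0)\|^2e^{C_1\Ent(\omega)}e^{-2\kappa t}\qquad\text{for all }t\ge0,
\end{equation}
where $C$, $C_1$ and $\kappa\in(0,\lambda]$ depend only on $\OO$, $D_i$, $z_i$ and $\gamma_i$.
\end{Thm}

The heart of the matter is the following proposition. It does not use the equation for $u$.

\begin{prop}\label{ions}
Let $u\in L^\infty(0,T;H)\cap L^2(0,T;V)$. Suppose that $c$ solves \eqref{sys-c} with $-\Delta\Phi=\rho$, with $q_i\in C([0,T];L^2_*)\cap L^2(0,T;H^1_*)$, and with $c_i(0)\ge0$. Then $c_i\ge0$, the bound \eqref{decay} holds on $[0,T]$, and
\[
\int_0^T\|\rho\|^2\le\Ent(0),\qquad\int_0^T\|\na q\|^2\le C\|q(0)\|^2e^{C_1\Ent(0)}.
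\]
\end{prop}

\begin{proof}
Let $\psi'$ be Lipschitz and piecewise $C^1$, with $\psi'(\gamma_i)=0$. Then $\psi'(c_i)$ is an admissible test function in \eqref{sys-c}, and $\int u\cdot\na\psi(c_i)=0$. Hence
\begin{equation}\label{test}
\frac1{D_i}\frac d{dt}\int_\OO\psi(c_i)+\int_\OO\psi''(c_i)|\na c_i|^2=-z_i\int_\OO c_i\psi''(c_i)\na c_i\cdot\na\Phi .
\end{equation}
We make three choices of $\psi$.

\smallskip
\noindent{\bf Step 1. Nonnegativity.} With $\psi(c)=\frac12(c^-)^2$, where $c^-=\max\{-c,0\}$, we get $\frac d{dt}\|c_i^-\|^2\le C\|\na\Phi\|_{L^\infty}^2\|c_i^-\|^2$. The coefficient is integrable by \eqref{elliptic}, so $c_i^-=0$.

\smallskip
\noindent{\bf Step 2. Entropy.} For $c\ge0$ take $\psi(c)=(c+\varepsilon)\log\frac{c+\varepsilon}{\gamma_i+\varepsilon}-c+\gamma_i$, so that $\psi''(c)=1/(c+\varepsilon)$. Discard the second term of \eqref{test}, integrate in time, and let $\varepsilon\to0$. Dominated convergence applies because $0\le\psi(c)\le(c-\gamma_i)^2/\gamma_i$ and $0\le c\psi''(c)\le1$. As $\na c_i=0$ almost everywhere on $\{c_i=0\}$, the right side of \eqref{test} tends to $-z_i(\na q_i,\na\Phi)=-z_i(q_i,\rho)$. Summing over $i$ gives
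\begin{equation}\label{ent}
\Ent(t)+\int_0^t\|\rho\|^2\le\Ent(0).
\end{equation}

\smallskip
\noindent{\bf Step 3. Decay in $L^2$.} Take $\psi(c)=(c-\gamma_i)^2/(2\gamma_i)$, and set
\[
Y=\sum_i\frac{\|q_i\|^2}{D_i\gamma_i},\qquad J=\sum_i\frac{\|\na q_i\|^2}{\gamma_i}.
\]
Write $c_i\na c_i=\na(\gamma_iq_i+\frac12q_i^2)$ in \eqref{test}, integrate by parts, and sum over $i$. By the Ladyzhenskaya inequality,
\begin{equation}\label{L2}
\frac12Y'+J+\|\rho\|^2=-\sum_i\frac{z_i}{2\gamma_i}\int_\OO\rho\,q_i^2\le C\|\rho\|\,Y^{1/2}J^{1/2}.
\end{equation}
Thus $Y'+J\le C_1\|\rho\|^2Y$. By the Poincar\'e inequality, $J\ge2\kappa Y$ for some $\kappa\in(0,\lambda]$. Gronwall's inequality and \eqref{ent} now give
\[
Y(t)\le Y(0)e^{C_1\Ent(0)-2\kappa t},\qquad\int_0^TJ\le Y(0)e^{C_1\Ent(0)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
What remains is the usual argument for the two-dimensional Navier-Stokes equations. Let $X=(u,q)$, $\mathcal H=H\times(L^2_*)^N$ and $\mathcal V=V\times(H^1_*)^N$. The system reads
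\[
dX+\mathcal AX\,dt=\big(\mathcal N(X)+(f,0)\big)\,dt+(g,0)\,dW,\qquad\mathcal A=\mathrm{diag}(A,-D_1\Delta,\dots,-D_N\Delta).
\]
The components of $\mathcal N(X)$ are $-\mathcal P(\na\cdot(u\otimes u)+\rho\na\Phi)$ and $\na\cdot(D_iz_i(\gamma_i+q_i)\na\Phi-uq_i)$. By \eqref{elliptic},
\begin{equation}\label{lip}
\|\mathcal N(X)-\mathcal N(\tilde X)\|_{\mathcal V'}\le C\big(1+\|X\|_{L^4}+\|\tilde X\|_{L^4}\big)\|X-\tilde X\|_{L^4}.
\end{equation}

\smallskip
\noindent{\bf Step 1. Local solutions.} Write $L^4_T=L^4((0,T)\times\OO)$. With zero initial data, $(\pa_t+\mathcal A)^{-1}$ maps $L^2(0,T;\mathcal V')$ into $C([0,T];\mathcal H)\cap L^2(0,T;\mathcal V)$, and hence into $L^4_T$, with norm independent of $T$. The solution of the equation without $\mathcal N$ has paths in the same spaces, so its $L^4_T$ norm tends to $0$ with $T$. By \eqref{lip}, Picard iteration is a contraction on a small ball of $L^4_T$ for small $T$. For each noise path we obtain a local solution. It can be continued as long as its $L^4_T$ norm stays bounded, because $\mathcal N(X)$ then lies in $L^2(0,T;\mathcal V')$.

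\smallskip
\noindent{\bf Step 2. Global solutions.} Proposition~\ref{ions} bounds $q$ in $L^\infty(L^2)\cap L^2(H^1)$, and so bounds $F=-\mathcal P(\rho\na\Phi)$ in $L^\infty(V')$. Let $d\zeta+A\zeta\,dt=g\,dW$ with $\zeta(0)=0$, and let $v=u-\zeta$. From $(B(u,u),v)=-(B(u,v),\zeta)$ we obtain
\[
\frac d{dt}\|v\|^2+\|\na v\|^2\le C\|\zeta\|_{L^4}^4(1+\|v\|^2)+C\|f+F\|_*^2 .
\]
So, for each noise path, $X$ is bounded in $L^4_T$ for every $T$, uniformly for $\omega$ in bounded sets. Finally, \eqref{lip} shows that two solutions satisfy
\[
\frac d{dt}\|X-\tilde X\|^2\le C\big(1+\|X\|_{L^4}^4+\|\tilde X\|_{L^4}^4\big)\|X-\tilde X\|^2 .
\]
This gives uniqueness and pathwise continuity in $\omega$. The solution at time $t$ is a measurable function of $\omega$ and of the noise on $[0,t]$, and the Markov and Feller properties follow.
\end{proof}

\section{Existence and Regularity of Invariant Measures}\label{sec:inv}

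A solution that starts with $c=\gamma$ keeps $c=\gamma$, and its velocity solves \eqref{NS} with $F=0$. We denote by $Q_t$ the Feller semigroup of this Navier-Stokes equation on $H$.

\begin{Thm}\label{thm:inv}
\begin{enumerate}
\item[(i)] The invariant probability measures of $P_t$ are exactly the measures $\mu\otimes\delta_\gamma$ with $\mu$ invariant for $Q_t$. At least one of them is ergodic.
\item[(ii)] Let $m\ge0$ be an integer, with $m\le1$ in the Dirichlet case. Suppose that $f\in H\cap H^{m-1}$ and $\sum_k\|A^{m/2}g_k\|^2<\infty$. Then every invariant probability measure $\pi$ of $P_t$ satisfies
\[
\int_\XX\log\big(1+\|\omega\|_{H^{m+1}}^2\big)\,d\pi(\omega)<\infty .
\]
\end{enumerate}
\end{Thm}

\begin{proof}
\noindent{\bf Step 1. Reduction to the velocity.} If $\pi$ is invariant, then by \eqref{decay} and dominated convergence,
\[
\int1\wedge\|q\|\,d\pi=\int\E\big(1\wedge\|q(t)\|\big)\,d\pi\longrightarrow0\qquad\text{as }t\to\infty .
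\]
So $\pi$ is carried by $H\times\{\gamma\}$, where $P_t$ acts as $Q_t$. The converse is immediate. The correspondence is affine, so it preserves extreme points. In the rest of the proof, $u$ solves \eqref{NS} with $F=0$.

\smallskip
\noindent{\bf Step 2. Existence.} Lemma~\ref{energy}, with $s=t$ and with $s=0$, gives
\begin{equation}\label{moments}
\E\|u(t)\|^4\le2e^{-2\lambda t}\|x\|^4+C,\qquad\E\int_0^t\|\na u\|^2\le2\big(\|x\|^2+bt+\eta^{-1}\big).
\end{equation}
As $V$ is compactly embedded in $H$, the second bound and the Krylov-Bogoliubov theorem \cite{DPZ} produce an invariant measure. For any invariant $\mu$ and any $R>0$, the first bound gives
\[
\int R\wedge\|x\|^4\,d\mu\le\int R\wedge\big(2e^{-2\lambda t}\|x\|^4+C\big)\,d\mu .
\]
Let $t\to\infty$ and then $R\to\infty$, and afterwards integrate the second bound with $t=1$ against $\mu$. We find
\begin{equation}\label{mumoments}
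\int\big(\|x\|^4+\|\na x\|^2\big)\,d\mu\le C .
\end{equation}
The invariant measures thus form a nonempty, convex, closed and tight set. It has an extreme point by the Krein-Milman theorem.

\smallskip
\noindent{\bf Step 3. Regularity.} Write $\|u\|_k=\|A^{k/2}u\|$. For $1\le k\le m$,
\[
|(B(u,u),A^ku)|\le C\|u\|_{L^4}\|u\|_{W^{k,4}}\|u\|_{k+1}\le C\|u\|_{L^4}\|u\|_k^{1/2}\|u\|_{k+1}^{3/2}.
\]
The first inequality is H\"older's when $k=1$. On the torus it follows for all $k$ from the product estimate $\|u\otimes u\|_{H^k}\le C\|u\|_{L^4}\|u\|_{W^{k,4}}$. Consequently,
\[
d\|u\|_k^2+\|u\|_{k+1}^2\,dt\le C\big(1+\|u\|_{L^4}^4\|u\|_k^2\big)\,dt+2(g,A^ku)\,dW .
\]
Apply It\^o's formula to $\log(1+\|u\|_k^2)$. The second-order term is nonpositive, and the stochastic integrand is bounded. Also $\E\int_0^1\|u\|_{L^4}^4\le C(1+\|x\|^4)$, by the Ladyzhenskaya inequality and \eqref{en}. Hence, for $t\le1$,
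\[
\E\log\big(1+\|u(t)\|_k^2\big)+\E\int_0^t\frac{\|u\|_{k+1}^2}{1+\|u\|_k^2}\le\log(1+\|x\|_k^2)+C(1+\|x\|^4).
\]
Since $\log(1+\beta)\le\log(1+\alpha)+\beta/(1+\alpha)$ for $\alpha,\beta\ge0$, it follows that
\[
\E\int_0^1\log\big(1+\|u\|_{k+1}^2\big)\le2\log(1+\|x\|_k^2)+C(1+\|x\|^4).
\]
As usual, this computation is made on the Galerkin approximations, which satisfy \eqref{en} with the same constants and converge to $u$ in $L^2(0,1;H)$ in probability. The last inequality passes to the limit by Fatou's lemma. Integrating it against an invariant $\mu$ shows that $\log(1+\|x\|_{k+1}^2)$ is $\mu$-integrable whenever $\log(1+\|x\|_k^2)$ is. The induction starts from \eqref{mumoments}.
\end{proof}

\begin{rem}
By part (i), the system has a unique invariant measure if and only if the Navier-Stokes equation does. So uniqueness theorems for very degenerate noise, such as that of \cite{HM}, carry over as well.
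\end{rem}

\section{Unique and Exponential Ergodicity}\label{sec:mix}

Let $\mathcal W$ be the Wasserstein distance on probability measures on $\XX$ associated with the metric $1\wedge\|\omega-\tilde\omega\|$. We call $\phi$ a \emph{test function} if it is $1$-Lipschitz for this metric, and use the same term on $H$. By Kantorovich duality, $\mathcal W(\pi,\tilde\pi)$ is the supremum of $\int\phi\,d(\pi-\tilde\pi)$ over test functions. Our hypothesis on the noise is
\begin{equation}\label{range}
\Pi_nH\subset\mathrm{range}(g)\quad\text{for some $n$ with}\quad\lambda_{n+1}\ge2C_0b+1 .
\end{equation}
The number of modes required depends only on $\OO$, $\|f\|_*$ and $\|g\|$.

\begin{Thm}\label{thm:mix}
Under \eqref{range}, $P_t$ has a unique invariant probability measure $\pi$. There are $C,r>0$ such that, for all $\omega\in\XX$ and $t\ge0$,
\[
\mathcal W(P_t(\omega,\cdot),\pi)\le
\begin{cases}
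C(1+\|\omega\|)\,e^{-rt}&\text{in the periodic case},\\[2pt]
C(1+\|\omega\|)\,e^{\Ent(\omega)}e^{-rt}&\text{in the Dirichlet case}.
\end{cases}
\]
\end{Thm}

We deduce the theorem from the following classical statement about the fluid alone, whose proof comes afterwards.

\begin{prop}\label{NSmix}
Under \eqref{range}, there are $C,r_0>0$ such that, for every invariant probability measure $\mu$ of $Q_t$ and every test function $\phi$ on $H$,
\[
\Big|Q_t\phi(x)-\int\phi\,d\mu\Big|\le C(1+\|x\|)e^{-r_0t}.
\]
In particular, $\mu$ is unique.
\end{prop}

Both proofs use the exponent $a=\min\{\frac14,\frac\eta{4C_0}\}$. By Lemma~\ref{energy}, it satisfies
\begin{equation}\label{a}
\E e^{2C_0a\,\Xi}\le2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
By Theorem~\ref{thm:inv} and Proposition~\ref{NSmix}, $\pi=\mu\otimes\delta_\gamma$ is the only invariant measure. To obtain the rate, we switch off the electric force during a small final fraction of the interval $[0,t]$.

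Let $F=-\mathcal P(\rho\na\Phi)$. By \eqref{decay}, the number $\Gamma=C(1+\|\omega\|)^4e^{2C_1\Ent(\omega)}\ge1$ satisfies
\[
\|u(0)\|^2\le\Gamma,\qquad\|q(t)\|^2+\|F(t)\|_*^2\le\Gamma e^{-2\kappa t}\quad(t\ge0).
\]
Fix $\delta\in(0,\frac12]$ with $2C_0b\delta\le\kappa/4$. Suppose first that $\Gamma\le e^{\kappa t/2}$, and put $s=(1-\delta)t$, so that $\Gamma\le e^{\kappa s}$.

Apply Lemma~\ref{energy} with this $s$. Since $\kappa\le\lambda$, we have $e^{-\lambda s}\|u(0)\|^2\le1$ and $\chi(t')\le e^{\kappa(t'-s)}$ for all $t'$, whence $\int_0^\infty\chi\|F\|_*^2\le1/\kappa$. Therefore
\[
\E\|u(s)\|\le C,\qquad\frac12\int_s^t\|\na u\|^2\le C+b\delta t+\Xi .
\]
Let $v$ solve \eqref{NS} with zero in place of $F$ on $[s,t]$, starting from $v(s)=u(s)$. By \eqref{diff},
\[
\|u(t)-v(t)\|^2\le\exp\Big(C_0\int_s^t\|\na u\|^2\Big)\int_s^t\|F\|_*^2\le Ce^{2C_0b\delta t+2C_0\Xi}e^{-\kappa s}\le Ce^{2C_0\Xi}e^{-\kappa t/4}.
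\]
By \eqref{a}, $\E(1\wedge\|u(t)-v(t)\|)\le\E\|u(t)-v(t)\|^{2a}\le Ce^{-a\kappa t/4}$. For a test function $\phi$ on $\XX$, put $\phi_0=\phi(\cdot,\gamma)$. Then Proposition~\ref{NSmix} gives
\[
\Big|P_t\phi(\omega)-\int\phi\,d\pi\Big|\le\E\|q(t)\|+\E\big(1\wedge\|u(t)-v(t)\|\big)+\E\Big|Q_{\delta t}\phi_0(u(s))-\int\phi_0\,d\mu\Big|\le Ce^{-r_1t},
\]
with $r_1=\min\{a\kappa/4,\delta r_0\}$.

If instead $\Gamma>e^{\kappa t/2}$, we use $\mathcal W\le1\le\Gamma^\sigma e^{-\sigma\kappa t/2}$ for any $\sigma>0$. In both cases,
\[
\mathcal W(P_t(\omega,\cdot),\pi)\le C\,\Gamma^\sigma e^{-\sigma\kappa t/2}\qquad\text{for }0<\sigma\le2r_1/\kappa .
\]
For small $\sigma$ we have $\Gamma^\sigma\le C(1+\|\omega\|)e^{\Ent(\omega)}$. In the periodic case, \eqref{jensen} shows that $\Gamma$ is at most polynomial in $\|\omega\|$, so $\Gamma^\sigma\le C(1+\|\omega\|)$ for small $\sigma$.
\end{proof}

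\begin{proof}[Proof of Proposition~\ref{NSmix}]
Put $\nu=\lambda_{n+1}$. Let $g^{-1}:\Pi_nH\to\ell^2$ be a linear right inverse of $g$; it is bounded, since $\Pi_nH$ has finite dimension. For $x,y\in H$ define
\[
\theta(x,y)=e^{2C_0\|x\|^2}\|x-y\|^2,\qquad S(x,y)=\|x\|^2+\|y\|^2,\qquad\dd=1\wedge L\theta^a,
\]
with $L\ge1$ to be chosen. For $T>0$, a \emph{coupling} will mean a probability measure $\Lambda$ on $H\times H$ with marginals $Q_T(x,\cdot)$ and $Q_T(y,\cdot)$. By Lemma~\ref{energy} with $s=T$, every coupling satisfies
\begin{equation}\label{lyap}
\int S\,d\Lambda\le e^{-\lambda T}S(x,y)+K,\qquad K=2(b/\lambda+1/\eta).
\end{equation}

\smallskip
\noindent{\bf Step 1. A coupling.} Fix $x\ne y$ and $R>0$, and abbreviate $\theta=\theta(x,y)$. Let $u$ solve \eqref{NS} from $x$ with $F=0$. Take $\xi$ from Lemma~\ref{energy} with $s=0$, and let $\tau=\inf\{t:\xi_t\ge R\}$. Let $v$ solve \eqref{NS} from $y$ with the feedback force
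\[
\tilde F=g\beta,\qquad\beta=\tfrac\nu2\mathbf 1_{\{t<\tau\}}\,g^{-1}\Pi_n(u-v).
\]
This term is Lipschitz in $v\in H$, so $v$ is constructed as in Theorem~\ref{thm:decay}.

For $w=u-v$ we have $\|\na w\|^2+\nu\|\Pi_nw\|^2\ge\nu\|w\|^2$. So \eqref{diff} gives $\frac d{dt}\|w\|^2\le(C_0\|\na u\|^2-\nu)\|w\|^2$ up to time $\tau$. By \eqref{en} and \eqref{range},
\begin{equation}\label{contract}
\theta(u(t),v(t))\le\theta\,e^{-t+2C_0\xi_t}\quad(t\le\tau),\qquad\text{and hence}\qquad\int_0^\infty|\beta|^2\le\ell:=C_2\,\theta\,e^{2C_0R}.
\end{equation}
Let $Z=\exp(-\int_0^T\beta\cdot dW-\frac12\int_0^T|\beta|^2)$. By Girsanov's theorem, $v(T)$ has law $Q_T(y,\cdot)$ under $Z\,\PP$. By the It\^o isometry, $\E|\log Z|\le\sqrt\ell+\ell$.

The measure $\mathbf 1_{\{\tau=\infty\}}(1\wedge Z)\,\PP$ is dominated by both $\PP$ and $Z\,\PP$. Its image under $(u(T),v(T))$ therefore has marginals dominated by $Q_T(x,\cdot)$ and $Q_T(y,\cdot)$. Complete this image to a coupling $\Lambda$ by adding the normalized product of the two deficits. Let $m$ be the mass before completion, and let $p=\PP(\tau=\infty)\ge1-e^{-\eta R}$. Since $1\wedge Z\ge e^{-|\log Z|}$, Jensen's inequality gives
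\begin{equation}\label{mass}
m\ge p\exp\big(-(\sqrt\ell+\ell)/p\big)\ge1-e^{-\eta R}-\sqrt\ell-\ell .
\end{equation}
By \eqref{contract} and \eqref{a},
\begin{equation}\label{cost}
\int\dd\,d\Lambda\le1-m+2L\theta^ae^{-aT}.
\end{equation}

\smallskip
\noindent{\bf Step 2. Choice of the constants.} If $\theta<1$, choose $R$ so that $e^{2C_0R}=\theta^{-1/2}$. Then $e^{-\eta R}\le\theta^a$ and $\ell=C_2\theta^{1/2}$, so \eqref{mass} gives $1-m\le\frac14L\theta^a$ with $L:=4(1+\sqrt{C_2}+C_2)$. By \eqref{cost}, once $T$ is large we have $\int\dd\,d\Lambda\le\frac12\dd(x,y)$ whenever $\dd(x,y)<1$.

If $S(x,y)\le4K$, then $\theta$ is bounded. With $R=1$, the first bound in \eqref{mass} gives $m\ge2\varepsilon$ for some $\varepsilon\in(0,\frac12]$ independent of $x$, $y$ and $T$. By \eqref{cost}, $\int\dd\,d\Lambda\le1-\varepsilon$ once $T$ is large.

Fix $T$ large enough for both conclusions, and such that $e^{-\lambda T}\le\frac14$. We have shown that if $\dd(x,y)<1$ or $S(x,y)\le4K$, then some coupling satisfies
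\begin{equation}\label{gain}
\int\dd\,d\Lambda\le(1-\varepsilon)\,\dd(x,y).
\end{equation}
For $x=y$ the diagonal coupling does this.

\smallskip
\noindent{\bf Step 3. Contraction.} Let $\DD=\big(\dd\cdot(1+\varepsilon S/K)\big)^{1/2}$. By the Cauchy-Schwarz inequality and \eqref{lyap},
\[
\Big(\int\DD\,d\Lambda\Big)^2\le\Big(1+\varepsilon+\frac{\varepsilon S(x,y)}{4K}\Big)\int\dd\,d\Lambda .
\]
When \eqref{gain} holds, the right side is at most $(1-\varepsilon^2)\DD(x,y)^2$. Otherwise $\dd(x,y)=1$ and $S(x,y)>4K$. For any coupling, the right side is then at most
\[
1+\frac{\varepsilon S(x,y)}{2K}\le\frac{1+2\varepsilon}{1+4\varepsilon}\,\DD(x,y)^2 .
\]
So there is $\alpha<1$ such that every pair $(x,y)$ has a coupling with $\int\DD\,d\Lambda\le\alpha\DD(x,y)$.

A test function satisfies $|\phi(x)-\phi(y)|\le1\wedge\|x-y\|\le\DD(x,y)$ for all $x,y$. By induction on $k$,
\[
|Q_{kT}\phi(x)-Q_{kT}\phi(y)|\le\alpha^k\DD(x,y)\le C\alpha^k(1+\|x\|+\|y\|).
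\]
Integrating in $y$ against $\mu$ and using \eqref{mumoments} proves the claim for $t=kT$. For $t=kT+t'$ with $0\le t'<T$, apply $Q_{t'}$ in the variable $x$ and use \eqref{moments}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A26} E. Abdo. Generalized logarithmic Sobolev inequalities on bounded domains and exponential decay to Boltzmann states for Nernst-Planck-Navier-Stokes systems. arXiv:2610.24756, 2026.

\bibitem{AHL} E. Abdo, R. Hu, and Q. Lin. On the long-time dynamics and ergodicity of the stochastic Nernst-Planck-Navier-Stokes system. arXiv:2310.20484, 2023.

\bibitem{AI21} E. Abdo and M. Ignatova. Long time finite dimensionality in charged fluids. \emph{Nonlinearity}, 34, 2021.

\bibitem{AI24} E. Abdo and M. Ignatova. Long time dynamics of Nernst-Planck-Navier-Stokes systems. \emph{J. Differential Equations}, 379, 2024.

\bibitem{BHN} P. Biler, W. Hebisch, and T. Nadzieja. The Debye system: existence and large time behavior of solutions. \emph{Nonlinear Anal.}, 23:1189--1209, 1994.

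\bibitem{BKL} J. Bricmont, A. Kupiainen, and R. Lefevere. Exponential mixing of the 2D stochastic Navier-Stokes dynamics. \emph{Comm. Math. Phys.}, 230:87--132, 2002.

\bibitem{BKS} O. Butkovsky, A. Kulik, and M. Scheutzow. Generalized couplings and ergodic rates for SPDEs and other Markov models. \emph{Ann. Appl. Probab.}, 30:1--39, 2020.

\bibitem{CF} P. Constantin and C. Foias. \emph{Navier-Stokes Equations}. University of Chicago Press, 1988.

\bibitem{CGV} P. Constantin, N. Glatt-Holtz, and V. Vicol. Unique ergodicity for fractionally dissipated, stochastically forced 2D Euler equations. \emph{Comm. Math. Phys.}, 330:819--857, 2014.

\bibitem{CI} P. Constantin and M. Ignatova. On the Nernst-Planck-Navier-Stokes system. \emph{Arch. Ration. Mech. Anal.}, 232:1379--1428, 2019.

\bibitem{CIL} P. Constantin, M. Ignatova, and F.-N. Lee. Nernst-Planck-Navier-Stokes systems far from equilibrium. \emph{Arch. Ration. Mech. Anal.}, 240:1147--1168, 2021.

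\bibitem{DPZ} G. Da Prato and J. Zabczyk. \emph{Stochastic Equations in Infinite Dimensions}. Cambridge University Press, 2014.

\bibitem{EMS} W. E, J. C. Mattingly, and Ya. Sinai. Gibbsian dynamics and ergodicity for the stochastically forced Navier-Stokes equation. \emph{Comm. Math. Phys.}, 224:83--106, 2001.

\bibitem{GG} H. Gajewski and K. Gr\"oger. On the basic equations for carrier transport in semiconductors. \emph{J. Math. Anal. Appl.}, 113:12--35, 1986.

\bibitem{GMR} N. Glatt-Holtz, J. C. Mattingly, and G. Richards. On unique ergodicity in nonlinear stochastic partial differential equations. \emph{J. Stat. Phys.}, 166:618--649, 2017.

\bibitem{HM} M. Hairer and J. C. Mattingly. Ergodicity of the 2D Navier-Stokes equations with degenerate stochastic forcing. \emph{Ann. of Math.}, 164:993--1032, 2006.

\bibitem{HMS} M. Hairer, J. C. Mattingly, and M. Scheutzow. Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations. \emph{Probab. Theory Related Fields}, 149:223--259, 2011.

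\bibitem{KS} S. Kuksin and A. Shirikyan. \emph{Mathematics of Two-Dimensional Turbulence}. Cambridge University Press, 2012.

\end{thebibliography}

\end{document}
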